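\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\newtheorem*{conj}{Langer's conjecture}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbF}{\mathbb{F}}
\newcommand{\mbG}{\mathbb{G}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mr}{\mathrm}
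\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Spec}{\operatorname{Spec}}

\title[Frobenius split varieties with trivial tangent sheaf]{Singular Frobenius split varieties with trivial tangent sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A smooth projective Frobenius split variety with trivial tangent bundle is an \'etale quotient of an ordinary abelian variety. Langer predicted a singular version of this theorem, for strongly $F$-regular varieties whose cotangent bundle is weakly flat on the regular locus. We disprove the prediction in every characteristic $p$ and every dimension $n\geq \max\{2,p-2\}$. The counterexamples are Calabi-Yau hypersurfaces with toric singularities and trivial tangent sheaf. We also show that any counterexample with trivial tangent sheaf is singular in codimension two, and that our range of dimensions is optimal among even-dimensional Calabi-Yau varieties with trivial tangent sheaf.
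\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Finite quotients of abelian varieties}

Over the complex numbers, abelian varieties are recognized, up to finite covers, by the flatness of their tangent bundles. For smooth varieties, Yau's theorem gives a numerical form of this principle: a projective manifold with $c_1=0$ and $c_2=0$ in real cohomology is an \'etale quotient of an abelian variety.

The principle extends to the singularities of the minimal model program. Let $X$ be a complex projective klt variety of dimension $n$ with $K_X\equiv 0$, and suppose that
\[
c_2(\mcT_X)\cdot H^{n-2}=0
\]
for an ample divisor $H$. Greb, Kebekus, and Peternell proved that if $X$ is smooth in codimension two, then some abelian variety admits a \emph{quasi-\'etale} morphism onto $X$, i.e., a finite surjection that is \'etale in codimension one (cf.~\cite{GKP}). Lu and Taji removed the assumption in codimension two, with $c_2$ read as an orbifold Chern class (cf.~\cite{LT}).

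\subsection{The problem in positive characteristic}

In characteristic $p>0$, the basic result is due to Mehta and Srinivas: a smooth projective $F$-split variety with trivial tangent bundle has a finite \'etale cover by an ordinary abelian variety (cf.~\cite{MS}). Ejiri and Yoshikawa weakened ``trivial'' to ``numerically flat'' (cf.~\cite{EY}).

For singular varieties, strong $F$-regularity takes the place of the klt condition. Langer recently studied \emph{weakly flat} vector bundles, which provide a notion of flatness on the regular locus, and formulated the following expectation (cf.~\cite[Remark 5.16]{Lan}). For brevity we refer to it as a conjecture.

\begin{conj}
Let $X$ be a normal projective variety in characteristic $p$ that is globally $F$-split and strongly $F$-regular. If $\Omega_X$ is weakly flat over $X_\reg$, then there exist an ordinary abelian variety $A$ and a quasi-\'etale morphism $A\to X$.
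\end{conj}

The case in which $X$ is known in advance to have a smooth quasi-\'etale cover is treated in \cite[\S\,5]{Lan}. All we need to know about weak flatness is that a trivial bundle is weakly flat.

Two related pathologies are known. Locally, the singularity $uv=z^p$ has a free module of derivations (cf.~\cite{Lip}). Globally, the normal inseparable canonical coverings of Enriques surfaces in characteristic $2$ give singular surfaces with trivial tangent sheaf (cf.~\cite{EHS}, \cite{Sch}, \cite{Mat1}). These coverings do not contradict the conjecture: those with only rational double points are birational to supersingular K3 surfaces, and are not $F$-split.

\subsection{Main results I: Counterexamples in every characteristic}

Our first result is that Langer's conjecture is false for every prime $p$. It fails under the strongest possible flatness hypothesis.

\begin{intthm}[cf. Theorem \ref{T:main} and Corollary \ref{C:all}]\label{TA}
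Let $k$ be an algebraically closed field of characteristic $p>0$, and let $n\geq\max\{2,p-2\}$. Then there is a normal projective variety $X$ of dimension $n$ over $k$ with the following properties:
\begin{itemize}
\item[(i)] $X$ is Gorenstein and \'etale locally toric, hence strongly $F$-regular;
\item[(ii)] $\mcT_X\cong\mcO_X^{\oplus n}$, and $X$ is globally $F$-split;
\item[(iii)] $H^i(X,\mcO_X)=0$ for $0<i<n$;
\item[(iv)] no smooth variety, and in particular no abelian variety, admits a quasi-\'etale morphism onto $X$.
\end{itemize}
\end{intthm}

For $p\geq5$ and $n=p-2$, one may take the hypersurface
\begin{equation}\label{E:Dwork}
x_1x_2\cdots x_p=x_1^p+x_2^p+\cdots+x_p^p
\end{equation}
in $\mbP^{p-1}$, a member of the Dwork pencil. In general, $X$ is an anticanonical hypersurface in a toric variety, as in Batyrev's construction \cite{Bat}, with an equation of the special form
\[
\text{monomial}=p\text{-th power}.
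\]
The logarithmic differential of the monomial vanishes on $X$. We can therefore subtract a multiple of it from any invariant $1$-form on the torus, so as to remove the pole along a given boundary divisor. The invariant forms thus become regular in codimension one on $X$, and they trivialize its cotangent bundle there.

The conjecture cannot be repaired by allowing ramified or inseparable covers.

\begin{intthm}[cf. Theorem \ref{T:noab}]\label{TB}
For every $p$, there is a variety $X$ of dimension $2p-2$ as in Theorem \ref{TA} such that $X_\reg$ is simply connected and no abelian variety admits a finite surjective morphism onto $X$.
\end{intthm}

\subsection{Main results II: Restrictions on singularities and dimension}

The second part of the paper concerns arbitrary varieties with trivial tangent sheaf that satisfy the hypotheses of the conjecture. It accounts for two features of our examples: they are singular in codimension two, and their dimension grows with $p$.

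\begin{intthm}[cf. Theorems \ref{T:pure}, \ref{T:chi}, and Corollary \ref{C:sharp}]\label{TC}
Let $X$ be a globally $F$-split, strongly $F$-regular projective variety of dimension $n\geq1$ with trivial tangent sheaf.
\begin{itemize}
\item[(i)] Every irreducible component of the singular locus of $X$ has codimension two. If $X$ is smooth in codimension two, then it is an \'etale quotient of an ordinary abelian variety.
\item[(ii)] If $p\geq n+2$, then $p$ divides $\chi(X,\mcO_X)$.
\item[(iii)] If $n=2$ and $p\geq5$, then $X$ is an ordinary abelian surface.
\end{itemize}
Consequently, for even $n$, such a variety with $H^i(X,\mcO_X)=0$ for $0<i<n$ exists if and only if $p\leq n+1$.
\end{intthm}

We close with some comments on methods and scope. The link between Frobenius splittings and vector fields satisfying $\xi^p=\xi$ goes back, for smooth varieties, to \cite{MS}. Such vector fields on K3 surfaces with rational double points were studied by Matsumoto \cite{Mat2}, and our two-dimensional examples belong to that setting. Assertion (ii) is an analogue for $\mu_p^n$ of a fixed point theorem of Haution for finite $p$-groups acting in dimension less than $p-1$ (cf.~\cite{Hau}); we give a direct proof.

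We do not decide whether Langer's conjecture holds under the additional assumption $p>n+2$. Theorem \ref{TC} gives partial evidence that it may.

\subsection{Notation and Conventions}

We work over an algebraically closed field $k$ of characteristic $p>0$. Varieties are integral. For a normal variety $X$, we write $X_\reg$ for the regular locus and $\mcT_X$ for the dual of $\Omega_X:=\Omega_{X/k}$. Since $\mcT_X$ is reflexive, a basis of it defined outside a closed subset of codimension at least two extends to a basis on $X$. In particular, $\mcT_X$ is trivial if and only if $\Omega_{X_\reg}$ is trivial.

Let $\mcO_X^p\subseteq\mcO_X$ be the subsheaf of $p$-th powers, and let $F$ be the absolute Frobenius morphism. We call $X$ \textbf{(globally) $F$-split} if there is an $\mcO_X^p$-linear retraction $\mcO_X\to\mcO_X^p$. We call $X$ \textbf{strongly $F$-regular} if, for each local ring $R$ of $X$ and each nonzero $c\in R$, there are $e>0$ and an $R$-linear map $F^e_*R\to R$ sending $c$ to $1$. We use the standard facts that this property may be checked at closed points, is \'etale local, passes to strict henselizations, holds for normal toric varieties, and implies that $X$ is normal and Cohen-Macaulay (cf.~\cite{HH1}, \cite{HH2}).

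Fundamental groups are \'etale fundamental groups. ``Purity'' means the Zariski-Nagata purity of the branch locus (cf.~\cite[Exp.\,X]{SGA1}).

\section{Toral frames and Frobenius splittings}

In this section we introduce a special kind of trivialization of the tangent sheaf. On a normal projective variety with trivial tangent sheaf, its existence turns out to be equivalent to $F$-splitting (cf. Propositions \ref{P:split} and \ref{P:toral}).

\subsection{The grading defined by a toral frame}

Let $X$ be a normal variety of dimension $n$.

\begin{defi}
A \textbf{toral frame} on $X$ is a basis $\xi_1,\dots,\xi_n\in H^0(X,\mcT_X)$ of the $\mcO_X$-module $\mcT_X$ such that
\[
[\xi_i,\xi_j]=0,\qquad \xi_i^p=\xi_i\qquad(1\leq i,j\leq n).
\]
\end{defi}

Set $\Lambda:=\mbF_p^n$. Given a toral frame and $\lambda\in\Lambda$, let $\mcL_\lambda\subseteq\mcO_X$ be the subsheaf of functions $a$ with $\xi_i(a)=\lambda_ia$ for all $i$. The operators $\xi_i$ are $\mcO_X^p$-linear and simultaneously diagonalizable, so we obtain a grading
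\begin{equation}\label{E:grading}
\mcO_X=\bigoplus_{\lambda\in\Lambda}\mcL_\lambda,\qquad \mcL_\lambda\cdot\mcL_\mu\subseteq\mcL_{\lambda+\mu}.
\end{equation}
We write $\epsilon_\lambda$ for the projector onto $\mcL_\lambda$.

\begin{lemma}\label{L:End}
Let $U$ be a smooth variety, and let $\xi_1,\dots,\xi_n$ be any basis of $\mcT_U$. Then the operators $\xi_1^{i_1}\cdots\xi_n^{i_n}$ with $0\leq i_1,\dots,i_n<p$ form a basis of the left $\mcO_U$-module $\mathcal{E}nd_{\mcO_U^p}(\mcO_U)$.
\end{lemma}

\begin{proof}
The assertion is well known for the partial derivatives with respect to \'etale coordinates. It follows that the graded algebra of $\mathcal{E}nd_{\mcO_U^p}(\mcO_U)$ for the order filtration is the quotient of $\mr{Sym}(\mcT_U)$ by the $p$-th powers of all local sections of $\mcT_U$. The monomials with exponents less than $p$ in any basis of $\mcT_U$ form a basis of this quotient.
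\end{proof}

\begin{prop}\label{P:split}
Suppose that $X$ carries a toral frame.
\begin{itemize}
\item[(i)] We have $\mcL_0=\mcO_X^p$. In particular, $X$ is $F$-split.
\item[(ii)] Over $X_\reg$, each $\mcL_\lambda$ is locally generated as an $\mcO_X^p$-module by a unit of $\mcO_X$.
\end{itemize}
\end{prop}

\begin{proof}
A section of $\mcL_0$ is killed by all $k$-derivations of $k(X)$, so it is the $p$-th power of a rational function. This function is regular by normality. Hence $\mcL_0=\mcO_X^p$, and $\epsilon_0$ is the retraction required in (i).

For (ii), let $(R,\mfm)$ be the local ring at a point of $X_\reg$. The projectors $\epsilon_\lambda$ form a $k$-basis of $k[\xi_1,\dots,\xi_n]/(\xi_i^p-\xi_i)_i$. By Lemma \ref{L:End}, they form an $R$-basis of $\mr{End}_{R^p}(R)$. Since $R$ is free over $R^p$, we have $\mfm\cdot\mr{End}_{R^p}(R)=\mr{Hom}_{R^p}(R,\mfm)$. A member of a basis does not lie in this submodule, so the image of $\epsilon_\lambda$ contains a unit $a$. Then $\mcL_\lambda=a\mcL_0$ near the point.
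\end{proof}

\subsection{Existence of toral frames}

\begin{prop}\label{P:toral}
A normal projective $F$-split variety with trivial tangent sheaf carries a toral frame.
\end{prop}

\begin{proof}
Let $X$ be such a variety. Then $\mfg:=H^0(X,\mcT_X)$ is a restricted Lie algebra, and every $k$-basis of $\mfg$ is a basis of $\mcT_X$. Let $u(\mfg)$ be its restricted enveloping algebra. As $H^0(X_\reg,\mcO_X)=k$, Lemma \ref{L:End} shows that the natural map
\[
u(\mfg)\longrightarrow H^0\bigl(X_\reg,\mathcal{E}nd_{\mcO_X^p}(\mcO_X)\bigr)
\]
is bijective. Under this identification, the counit of $u(\mfg)$ is evaluation at the function $1$.

A retraction $\mcO_X\to\mcO_X^p$ thus defines an element $\epsilon\in u(\mfg)$ with counit $1$ such that $\xi\epsilon=0$ for all $\xi\in\mfg$. By Maschke's theorem for Hopf algebras, a finite-dimensional Hopf algebra having a left integral with nonzero counit is semisimple (cf.~\cite[Theorem 2.2.1]{Mon}). By Hochschild's theorem \cite{Hoc}, $u(\mfg)$ is semisimple only if $\mfg$ is abelian and is spanned by $p$-th powers. So $\xi\mapsto\xi^p$ is a bijective $p$-linear endomorphism of $\mfg$. Since $k$ is algebraically closed, $\mfg$ has a basis of fixed vectors, and such a basis is a toral frame.
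\end{proof}

\section{Hypersurfaces with trivial tangent sheaf}

This section contains the proofs of Theorems \ref{TA} and \ref{TB}. We first construct a toral frame on certain hypersurfaces in toric varieties, and then describe their singularities. For toric varieties over an arbitrary field we refer to \cite{Dan}.

\subsection{The construction}\label{SS:constr}

Let $Z$ be a normal toric variety of dimension $n+1$, with character lattice $M$ and dual lattice $N$. We write $\chi^u$ for the character attached to $u\in M$. For a cone $\sigma$ of the fan, $Z_\sigma$ denotes the corresponding affine open subset and $O_\sigma$ its closed orbit. For a ray $\rho$, $v_\rho\in N$ denotes its primitive generator. Let $D$ be the reduced toric boundary, which we assume to be nonempty, and let
\[
Z^\circ:=\bigcup_\rho Z_\rho
\]
be the union of the orbits of codimension at most one.

Suppose that $D$ is linearly equivalent to $pE$ for a Cartier divisor $E$. We may take $E$ to be torus invariant. Then there is an element $m\in M$ with
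\[
\mr{div}(\chi^m)+pE=D.
\]
Given $f\in H^0(Z,\mcO_Z(E))$, we define
\begin{equation}\label{E:Xf}
X_f\subseteq Z
\end{equation}
to be the zero scheme of the section $\chi^m-f^p$ of $\mcO_Z(pE)$.

For each cone $\sigma$, choose a generator $\chi^{u_\sigma}$ of $\mcO_Z(E)|_{Z_\sigma}$. Set $m_\sigma:=m-pu_\sigma$ and $f_\sigma:=\chi^{-u_\sigma}f$. Then $X_f\cap Z_\sigma$ is defined by the equation
\begin{equation}\label{E:local}
\chi^{m_\sigma}-f_\sigma^p=0.
\end{equation}
The divisor of $\chi^{m_\sigma}$ on $Z_\sigma$ is $D\cap Z_\sigma$, that is,
\begin{equation}\label{E:height}
\langle m_\sigma,v_\rho\rangle=1\quad\text{for every ray $\rho$ of $\sigma$}.
\end{equation}
In particular, the class of $m$ in $M/pM$ is nonzero.

Each $v\in N/pN$ defines a vector field $\partial_v$ on $Z$ by $\partial_v(\chi^u)=\langle u,v\rangle\chi^u$. These vector fields commute and satisfy $\partial_v^p=\partial_v$. Choose an $\mbF_p$-basis $v_1,\dots,v_n$ of the hyperplane
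\[
\{v\in N/pN\mid\langle m,v\rangle=0\}.
\]
Since $m_\sigma\equiv m \pmod{pM}$, each $\partial_{v_i}$ kills the left-hand side of \eqref{E:local}. It therefore induces a vector field $\xi_i$ on $X_f$.

\begin{prop}\label{P:frame}
The scheme $X_f\cap Z^\circ$ is smooth of dimension $n$, and $\xi_1,\dots,\xi_n$ form a basis of its tangent bundle.
\end{prop}

\begin{proof}
Fix a ray $\rho$, and let $w_1,\dots,w_n$ be a basis of $M\cap\rho^\perp$. By \eqref{E:height}, the elements $m_\rho,w_1,\dots,w_n$ form a basis of $M$, and
\[
Z_\rho=\Spec k[x,t_1^{\pm1},\dots,t_n^{\pm1}],\qquad x:=\chi^{m_\rho},\quad t_j:=\chi^{w_j}.
\]
The equation of $X_f$ in this chart is $x-f_\rho^p$, whose differential is $dx$. Hence $X_f\cap Z_\rho$ is smooth of dimension $n$, and the forms $dt_j/t_j$ are a basis of its cotangent bundle.

The value of $dt_j/t_j$ on $\xi_i$ is the constant $\langle w_j,v_i\rangle\in\mbF_p$. An element of $N/pN$ orthogonal to $m$ and to all the $w_j$ is orthogonal to $M$, hence zero. So the matrix $(\langle w_j,v_i\rangle)_{i,j}$ is invertible.
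\end{proof}

\subsection{Local structure}

\begin{defi}
We say that $f$ is \textbf{nondegenerate} if, for every torus orbit $O\subseteq D$, the zero scheme of $f|_O$ is either empty or smooth of codimension one in $O$.
\end{defi}

If $E$ is very ample, then a general $f$ is nondegenerate, by Bertini's theorem for hyperplane sections applied to each of the finitely many orbits.

\begin{prop}\label{P:local}
Suppose that $f$ is nondegenerate. Let $\sigma$ be a cone of dimension $r\geq1$, and let $x$ be a closed point of $X_f\cap O_\sigma$. Then a neighborhood of $x$ in $X_f$ is \'etale over $V_\sigma\times\mbA^{n-r}$, where $V_\sigma$ is a normal affine toric variety of dimension $r$, and $x$ lies over the fixed point of $V_\sigma$. Moreover:
\begin{itemize}
\item[(i)] if $r=2$, then $V_\sigma\cong\{uv=z^{ap}\}\subseteq\mbA^3$ for some $a\geq1$;
\item[(ii)] if $Z_\sigma$ is smooth, then $V_\sigma\cong\{x_1\cdots x_r=z^p\}\subseteq\mbA^{r+1}$.
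\end{itemize}
\end{prop}

\begin{proof}
Set $M':=M/(M\cap\sigma^\perp)$, and regard $\sigma^\vee$ as a cone in $M'\otimes\mathbb{R}$. By \eqref{E:height}, the image $m'\in M'$ of $m_\sigma$ is primitive. We can therefore choose a section $M'\to M$ that sends $m'$ to $m_\sigma$. It gives a decomposition
\[
Z_\sigma\cong Z'\times O_\sigma,\qquad Z':=\Spec k[\sigma^\vee\cap M'],
\]
in which $\chi^{m_\sigma}$ is the pull-back of $\chi^{m'}$.

The function $\chi^{m_\sigma}$ vanishes on $O_\sigma$, so $f_\sigma(x)=0$. By nondegeneracy, there are functions $t_1,\dots,t_{n-r}$ on $O_\sigma$ which, together with $f_\sigma|_{O_\sigma}$, form local coordinates at $x$. Consider the morphism
\[
(\mr{pr}_1,f_\sigma,t_1,\dots,t_{n-r})\colon Z'\times O_\sigma\longrightarrow Z'\times\mbA^1\times\mbA^{n-r}.
\]
It is a morphism of smooth $Z'$-schemes, and its restriction to the fiber through $x$ is \'etale at $x$. Hence it is \'etale at $x$. By \eqref{E:local}, $X_f\cap Z_\sigma$ is the inverse image of $V_\sigma\times\mbA^{n-r}$, where
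\[
V_\sigma:=\Spec\bigl(k[\sigma^\vee\cap M'][z]/(z^p-\chi^{m'})\bigr).
\]

Put $M'':=M'+\mbZ\cdot\frac1pm'$. Each element of $M''$ can be written uniquely as $w+\frac jpm'$ with $w\in M'$ and $0\leq j<p$. By \eqref{E:height}, this element lies in $\sigma^\vee$ if and only if $\langle w,v_\rho\rangle+\frac jp\geq0$ for all rays $\rho$ of $\sigma$. This happens if and only if $w\in\sigma^\vee$. Thus $V_\sigma=\Spec k[\sigma^\vee\cap M'']$ is a normal toric variety.

If $r=2$, then by \eqref{E:height} the ray generators of $\sigma$ are $(0,1)$ and $(a,1)$ in a suitable basis, with $a\geq1$. In this case $Z'$ is given by $uv=(\chi^{m'})^a$, which proves (i). If $Z_\sigma$ is smooth, then $Z'=\mbA^r$ and $\chi^{m'}$ is the product of the coordinates, which proves (ii).
\end{proof}

\begin{lemma}\label{L:nocover}
Let $a\geq1$, $n\geq2$, and
\[
R:=k[\![u,v,z,t_1,\dots,t_{n-2}]\!]/(uv-z^{ap}).
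\]
Then $R$ has no finite extension that is \'etale in codimension one and is a regular local ring.
\end{lemma}

\begin{proof}
Write $ap=bq$, where $b$ is prime to $p$ and $q\geq p$ is a power of $p$. Consider the normal ring
\[
R':=k[\![u',v',z,t_1,\dots,t_{n-2}]\!]/(u'v'-z^q),
\]
which is a finite extension of $R$ via $u=u'^b$ and $v=v'^b$. Let $W\subseteq\Spec R$ be the regular locus, i.e., the complement of $\{u=v=0\}$, and let $W'$ be its inverse image in $\Spec R'$. Then $W'\to W$ is a $\mu_b$-torsor, hence finite \'etale. The ring $R'$ is finite and purely inseparable over the regular complete local ring $k[\![u',v',t_1,\dots,t_{n-2}]\!]$. By purity and the topological invariance of the fundamental group, $W'$ is simply connected.

Suppose that $R\subseteq S$ is an extension as in the statement, and let $W_S$ be the inverse image of $W$ in $\Spec S$. By purity for $W$, the morphism $W_S\to W$ is finite \'etale. By purity for $S$, the scheme $W_S$ is simply connected. So $W_S$ and $W'$ are both universal covers of $W$, and they are isomorphic. Taking global functions gives $S\cong R'$. This is impossible, because $R'$ is not regular.
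\end{proof}

\subsection{Global properties}

\begin{thm}\label{T:main}
In the setting of \S\,\ref{SS:constr}, suppose that $Z$ is projective, $E$ is ample, $n\geq2$, and $f$ is nondegenerate. Then $X:=X_f$ is a normal projective variety of dimension $n$ with properties \textup{(i)--(iv)} of Theorem \ref{TA}. If $Z$ is smooth, then $X_\reg$ is simply connected.
\end{thm}

\begin{proof}
By Propositions \ref{P:frame} and \ref{P:local}, $X$ is \'etale locally isomorphic to a normal toric variety. Hence it is normal and strongly $F$-regular. The variety $Z$ is Cohen-Macaulay, with dualizing sheaf
\[
\omega_Z\cong\mcO_Z(-D)\cong\mcO_Z(-X).
\]
So $Z$ and its Cartier divisor $X$ are Gorenstein. We have $H^i(Z,\mcO_Z)=0$ for $i>0$, and Serre duality gives $H^i(Z,\omega_Z)=0$ for $i\leq n$. The sequence
\[
0\to\omega_Z\to\mcO_Z\to\mcO_X\to0
\]
now shows that $H^0(X,\mcO_X)=k$ and that $H^i(X,\mcO_X)=0$ for $0<i<n$. In particular, $X$ is connected, hence integral. This proves (i) and (iii).

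If $O$ is an orbit of codimension at least two, then $X\cap O$ is set-theoretically the zero locus of $f|_O$, and has dimension at most $n-2$. Thus $X\setminus Z^\circ$ has codimension at least two in $X$. By Proposition \ref{P:frame}, the vector fields $\xi_1,\dots,\xi_n$ form a toral frame on $X$. Property (ii) follows from Proposition \ref{P:split}, (i).

Next, take a two-dimensional cone $\sigma$. The orbit closure $\overline{O}_\sigma$ has dimension $n-1\geq1$. Since $E$ is ample and $f$ does not vanish identically on $O_\sigma$, the zero locus of $f$ on $\overline{O}_\sigma$ is a nonempty divisor. This divisor contains no orbit, by nondegeneracy, so it meets $O_\sigma$. At a closed point $x\in X\cap O_\sigma$, Proposition \ref{P:local}, (i), shows that $\widehat{\mcO}_{X,x}$ is a ring as in Lemma \ref{L:nocover}. If $Y\to X$ were quasi-\'etale with $Y$ smooth, then the complete local ring of $Y$ at a point over $x$ would contradict that lemma. This proves (iv).

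Finally, suppose that $Z$ is smooth. By Proposition \ref{P:local}, (ii), every strict henselization of $X$ at a closed point is finite and purely inseparable over a regular strictly henselian ring. By purity, it remains simply connected after removing a closed subset of codimension at least two. Every finite \'etale cover of $X_\reg$ therefore extends, by normalization, to a finite \'etale cover of $X$. Now $X$ is an ample divisor in a smooth projective variety of dimension at least three, so $\pi_1(X)\cong\pi_1(Z)$ by the Grothendieck-Lefschetz theorem (cf.~\cite[Exp.\,XII]{SGA2}). The latter group is trivial because $Z$ is smooth, projective, and rational (cf.~\cite[Exp.\,XI]{SGA1}).
\end{proof}

\begin{rem}
The variety $X$ lifts to $W_2(k)$ together with its Frobenius morphism. Indeed, the toric lifting of $Z$ carries the Frobenius lifting $\Phi$ with $\Phi(\chi^u)=\chi^{pu}$. If $\widetilde f$ is any lifting of $f$, then $\Phi(\widetilde f_\sigma)\equiv\widetilde f_\sigma^{\,p}\pmod p$. Hence, modulo $p^2$,
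\[
\Phi\bigl(\chi^{m_\sigma}-\widetilde f_\sigma^{\,p}\bigr)=(\chi^{m_\sigma})^p-(\widetilde f_\sigma^{\,p})^p,
\]
which is a multiple of $\chi^{m_\sigma}-\widetilde f_\sigma^{\,p}$. So the conjecture remains false if $F$-splitting is strengthened to Frobenius liftability in the sense of \cite{AWZ}.
\end{rem}

\subsection{Choice of the ambient variety}

\begin{cor}\label{C:all}
For every $n\geq\max\{2,p-2\}$, there is an $n$-dimensional variety as in Theorem \ref{TA}. In particular, Langer's conjecture fails in characteristic $p$ and dimension $n$.
\end{cor}

\begin{proof}
Put $d:=n+3-p\geq1$. Let $Z$ be the weighted projective space with coordinates $x_1,\dots,x_d$ of weight $1$ and $y_1,\dots,y_{p-1}$ of weight $d$. It is well formed and has dimension $n+1$. The sheaf $\mcO_Z(d)$ is a very ample line bundle, which embeds $Z$ as a cone over the $d$-th Veronese image of $\mbP^{d-1}$. The toric boundary has degree
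\[
d+(p-1)d=pd.
\]
Thus Theorem \ref{T:main} applies to the hypersurface
\[
x_1\cdots x_d\,y_1\cdots y_{p-1}=f^p,
\]
where $f$ is a general form of weighted degree $d$.
\end{proof}

For $d=1$, the sum of the coordinates is nondegenerate, and we obtain \eqref{E:Dwork}.

\begin{thm}\label{T:noab}
There is a variety $X$ of dimension $2p-2$ as in Theorem \ref{TA} such that $X_\reg$ is simply connected and no abelian variety admits a finite surjective morphism onto $X$.
\end{thm}

\begin{proof}
Let $Z$ be the blow-up of $\mbP^{2p-1}$ along a coordinate subspace of dimension $p-2$. This is a smooth projective toric variety, and $n=2p-2\geq2$. Write $L$ for the pull-back of the hyperplane class and $B$ for the exceptional divisor. The center has codimension $p+1$, so
\[
D\sim-K_Z\sim2pL-pB=p(2L-B).
\]
The divisor $E:=2L-B$ is very ample, being the restriction of $\mcO(1,1)$ under the natural embedding $Z\subseteq\mbP^{2p-1}\times\mbP^p$. Hence Theorem \ref{T:main} applies to $X:=X_f$ for general $f$, and $X_\reg$ is simply connected.

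The line bundle $\mcO_X(L)$ is globally generated, and $L^n\cdot X=2p>0$. A fiber of $B\to\mbP^{p-2}$ is a projective space of dimension $p\geq2$, so it meets the ample divisor $X$ in positive dimension. Thus $X$ contains a curve $C$ with $L\cdot C=0$.

Suppose that $\pi\colon A\to X$ is finite and surjective, with $A$ an abelian variety. Then $\pi^*\mcO_X(L)$ is effective and has positive top self-intersection. On an abelian variety, such a line bundle is ample (cf.~\cite[\S\S\,6 and 16]{Mum}). But it has degree zero on any curve lying over $C$, a contradiction.
\end{proof}

\section{Restrictions on singularities and dimension}

In this section we prove Theorem \ref{TC}. Throughout, $X$ is an $F$-split, strongly $F$-regular projective variety of dimension $n\geq1$ with trivial tangent sheaf. We fix a toral frame on $X$ (cf. Proposition \ref{P:toral}), and study the grading \eqref{E:grading} first locally and then globally.

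\subsection{Codimension of the singular locus}

We use the following theorem of Polstra \cite{Pol}: \emph{the divisor class group of an $F$-finite strongly $F$-regular local ring has finite torsion subgroup.}

\begin{thm}\label{T:pure}
Every irreducible component of $X\setminus X_\reg$ has codimension two. If $X$ is smooth in codimension two, then it is an \'etale quotient of an ordinary abelian variety.
\end{thm}

\begin{proof}
The second assertion follows from the first and the theorem of Mehta and Srinivas recalled in the Introduction.

Suppose that some component has codimension at least three. Let $R$ be the strict henselization of $X$ at its generic point, and let $V$ be the punctured spectrum of $R$. Then $V$ is regular, so $\mr{Cl}(R)=\mr{Pic}(V)$. Since $R$ is Cohen-Macaulay of dimension at least three,
\[
H^0(V,\mcO_V)=R,\qquad H^1(V,\mcO_V)=0.
\]

We first show that $\mr{Pic}(V)$ is $p$-divisible. Let $B^1\subseteq Z^1\subseteq\Omega_V$ be the sheaves of exact and of closed forms, and let $C$ be the Cartier operator. Set $\nu:=\mbG_m/\mbG_m^p$. On the \'etale site of $V$ there are exact sequences
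\begin{gather*}
0\to B^1\to Z^1\xrightarrow{\ C\ }\Omega_V\to0,\\
0\to\nu\xrightarrow{d\log}Z^1\xrightarrow{1-C}\Omega_V\to0
\end{gather*}
(cf.~\cite[Chap.\,III, \S\,4]{Mil}). The sheaf $B^1\cong\mcO_V/\mcO_V^p$ is a direct summand of $\mcO_V$ by Proposition \ref{P:split}, (i), and $\Omega_V$ is free. Hence $H^1(V,Z^1)=0$.

Let $\omega_1,\dots,\omega_n$ be the basis of $\Omega_V$ dual to the toral frame. By Proposition \ref{P:split}, (ii), each $\omega_i$ is locally of the form $da/a$, where $a$ is a homogeneous unit whose degree is the $i$-th standard basis vector of $\Lambda$. So $\omega_i$ is closed and $C(\omega_i)=\omega_i$. For $b_1,\dots,b_n\in R$, we get
\[
(1-C)\Bigl(\sum_ib_i^p\omega_i\Bigr)=\sum_i(b_i^p-b_i)\omega_i.
\]
As $R$ is strictly henselian, the map $b\mapsto b^p-b$ is surjective on $R$. Thus $1-C$ is surjective on global sections, and $H^1(V,\nu)=0$. The sequence $0\to\mbG_m\xrightarrow{p}\mbG_m\to\nu\to0$ now shows that $\mr{Pic}(V)$ is $p$-divisible.

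The $p$-primary torsion subgroup of $\mr{Cl}(R)$ is therefore $p$-divisible. It is also finite by Polstra's theorem, so it is zero.

By \'etale base change, \eqref{E:grading} gives a decomposition $R=\bigoplus_\lambda R_\lambda$ with $R_0=R^p\cong R$. Each $R_\lambda$ is a reflexive $R^p$-module, being a direct summand of $R$. By Proposition \ref{P:split}, (ii), it is invertible on the punctured spectrum, where multiplication trivializes its $p$-th tensor power. Its class in $\mr{Cl}(R^p)$ is thus killed by $p$, hence zero. So $R$ is free over $R^p$, and $R$ is regular by Kunz's theorem \cite{Kun}. This contradicts the choice of $R$.
\end{proof}

\subsection{Divisibility of the Euler characteristic}

The grading \eqref{E:grading} amounts to an action of $\mu_p^n$ on $X$. The next lemma says that strong $F$-regularity excludes fixed points.

\begin{lemma}\label{L:unit}
Every point of $X$ has an open neighborhood on which there is a homogeneous unit of nonzero degree.
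\end{lemma}

\begin{proof}
It suffices to treat a closed point $x$, with local ring $(R,\mfm)$. Define $\varphi\colon F_*\mcO_X\to\mcO_X$ by $\varphi(a):=\epsilon_0(a)^{1/p}$. Since $K_X\sim0$, duality for the Frobenius morphism gives isomorphisms of $F^e_*\mcO_X$-modules
\[
\mathcal{H}om(F^e_*\mcO_X,\mcO_X)\cong F^e_*\mcO_X\bigl((1-p^e)K_X\bigr)\cong F^e_*\mcO_X
\]
(cf.~\cite[\S\,1.3]{BK}). The iterate $\varphi^e$ is nonzero, so it corresponds to a nonzero constant, and generates this module. Hence every $R$-linear map $F^e_*R\to R$ has the form $a\mapsto\varphi^e(ra)$ for some $r\in R$.

Suppose that $\mcL_{\lambda,x}\subseteq\mfm$ for all $\lambda\neq0$. For $a\in\mfm$, we then have
\[
\epsilon_0(a)=a-\sum_{\lambda\neq0}\epsilon_\lambda(a)\in\mfm.
\]
So $\varphi(\mfm)\subseteq\mfm$, and no $R$-linear map $F^e_*R\to R$ sends an element of $\mfm$ to $1$. As $\mfm\neq0$, this contradicts strong $F$-regularity.
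\end{proof}

For a $\Lambda$-graded coherent $\mcO_X$-module $\mcF=\bigoplus_\lambda\mcF_\lambda$, set
\[
e(\mcF):=\sum_{\lambda\in\Lambda}\chi(X,\mcF_\lambda)\,[\lambda]\in\mbF_p[\Lambda].
\]
This is additive in exact sequences of graded modules. Let $\mfa\subseteq\mbF_p[\Lambda]$ be the augmentation ideal. The associated graded ring for the $\mfa$-adic filtration is $\mbF_p[T_1,\dots,T_n]/(T_1^p,\dots,T_n^p)$, which agrees with the polynomial ring in degrees less than $p$. For $\lambda\neq0$, the initial form of $[\lambda]-1$ is the nonzero linear form $\sum_i\lambda_iT_i$. Hence, for $\lambda\neq0$, $\alpha\in\mbF_p[\Lambda]$, and $0\leq j\leq p-1$,
\begin{equation}\label{E:cancel}
([\lambda]-1)\,\alpha\in\mfa^{j+1}\ \Longrightarrow\ \alpha\in\mfa^j.
\end{equation}

\begin{prop}\label{P:order}
Let $0\leq d\leq p-1$. If the support of a $\Lambda$-graded coherent module $\mcF$ has dimension at most $d$, then $e(\mcF)\in\mfa^{p-1-d}$.
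\end{prop}

\begin{proof}
We argue by induction on $d$. Thus we may assume that $e(\mcF')\in\mfa^{p-d}$ whenever the support of $\mcF'$ has dimension less than $d$. For $d=0$ this holds because $\mcF'=0$.

For each irreducible component of $\mr{Supp}(\mcF)$, choose an open neighborhood $j_i\colon W_i\hookrightarrow X$ of its generic point that meets no other component and carries a homogeneous unit of nonzero degree (cf. Lemma \ref{L:unit}). Let $\mcF^{(i)}$ be the image of $\mcF\to j_{i*}(\mcF|_{W_i})$. This is a graded coherent module. The kernel and cokernel of $\mcF\to\bigoplus_i\mcF^{(i)}$ have supports of dimension less than $d$, so it suffices to treat each $\mcF^{(i)}$.

We may therefore assume that $\mcF\subseteq j_*(\mcF|_W)$, where $j\colon W\hookrightarrow X$ is open, $W\cap\mr{Supp}(\mcF)$ is dense in $\mr{Supp}(\mcF)$, and there is a unit $a$ on $W$ of degree $\lambda\neq0$. Then $a\mcF$ and $\mcG:=\mcF+a\mcF$ are graded coherent submodules of $j_*(\mcF|_W)$. Multiplication by $a$ shifts the grading by $\lambda$, so $e(a\mcF)=[\lambda]\,e(\mcF)$. The quotients $\mcG/\mcF$ and $\mcG/a\mcF$ are supported on $\mr{Supp}(\mcF)\setminus W$, which has dimension less than $d$. It follows that
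\[
([\lambda]-1)\,e(\mcF)=e(\mcG/\mcF)-e(\mcG/a\mcF)\in\mfa^{p-d}.
\]
Now apply \eqref{E:cancel}.
\end{proof}

\begin{thm}\label{T:chi}
If $p\geq n+2$, then $p$ divides $\chi(X,\mcO_X)$.
\end{thm}

\begin{proof}
Proposition \ref{P:order} gives $e(\mcO_X)\in\mfa^{p-1-n}\subseteq\mfa$. The augmentation of $e(\mcO_X)$ is $\chi(X,\mcO_X)$ modulo $p$.
\end{proof}

\subsection{Sharpness}

\begin{cor}\label{C:sharp}
\leavevmode
\begin{itemize}
\item[(i)] Let $n\geq2$ be even. There exists an $F$-split, strongly $F$-regular projective variety $X$ of dimension $n$ with trivial tangent sheaf and with $H^i(X,\mcO_X)=0$ for $0<i<n$ if and only if $p\leq n+1$.
\item[(ii)] If $p\geq5$, then every $F$-split, strongly $F$-regular projective surface with trivial tangent sheaf is an ordinary abelian surface.
\end{itemize}
\end{cor}

\begin{proof}
For $p\leq n+1$, the existence in (i) follows from Corollary \ref{C:all}. Conversely, a variety as in (i) has $\omega_X\cong\mcO_X$, so $\chi(X,\mcO_X)=2$ by Serre duality. Theorem \ref{T:chi} then excludes $p\geq n+2\geq4$.

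Let $X$ be a surface as in (ii). Its singularities are Gorenstein, and they are rational because $X$ is strongly $F$-regular (cf.~\cite{Smi}). So they are rational double points, and the minimal resolution $Y$ satisfies $\omega_Y\cong\mcO_Y$ and $\chi(Y,\mcO_Y)=\chi(X,\mcO_X)$. For $p\geq5$, a smooth projective surface with trivial canonical bundle is either a K3 surface or an abelian surface (cf.~\cite{BM}). Theorem \ref{T:chi} excludes the first case. An abelian surface contains no rational curve, so $Y=X$. Finally, an $F$-split abelian variety is ordinary (cf.~\cite{MS}).
\end{proof}

\begin{rem}
Strong $F$-regularity cannot be omitted from Theorem \ref{T:chi} or Corollary \ref{C:sharp}. For $p\geq5$, consider the surface
\[
S:=\{x_1x_2x_3\,y=(x_1+x_2+x_3)^p\}\subseteq\mbP(1,1,1,p-3).
\]
Its affine cone is a three-dimensional hypersurface, singular exactly where at least two coordinates vanish and $x_1+x_2+x_3=0$. This locus has dimension one, so $S$ is normal. Proposition \ref{P:frame}, applied to the complement of $[0:0:0:1]$ in $\mbP(1,1,1,p-3)$, gives a toral frame on $S$ outside a finite set, hence on $S$. Thus $S$ is $F$-split and has trivial tangent sheaf.

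Solving for $y$ shows that $S$ is rational. The affine cone is Cohen-Macaulay, so $H^1(S,\mcO_S)=0$ and $\chi(S,\mcO_S)=2$.
\end{rem}

\end{document}
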